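\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{theo}{Theorem}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\KK}{{\mathbb{K}}}
\newcommand{\mm}{{\mathbf{m}}}
\newcommand{\tI}{{\tilde{I}}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ini}{\operatorname{in}}

\begin{document}
\title[Finite-determinacy by transversal slices]{Topological finite-determinacy within an ideal by transversal slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fern\'andez de Bobadilla extended the theorems of Thom and Varchenko to analytic functions in a fixed ideal. Every analytic set of such germs has a canonical filtration by successive discriminants, and the germs which are not topologically finite-determined have infinite codimension. We give a short proof, over $\RR$ and $\CC$, by exhibiting the germs as transversal slices of a single finite-dimensional family. The original statement has to be amended at two points, concerning closedness and local finiteness. We show by real examples that it is false without either amendment.
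\end{abstract}
\maketitle

\section{Introduction}

Thom's Stabilisation Theorem~\cite{Th} says that almost every extension of a given jet to a sufficiently high order determines the topological type of the germs which realize it. A.~Varchenko proved it by means of iterated discriminants~\cite{Va1},~\cite{Va2}, and A.~du~Plessis by means of stratifications~\cite{Pl}. For holomorphic functions one has the following more precise result.

\begin{theo}[Varchenko~\cite{Va1}]
\label{old}
The space of $r$-jets of holomorphic functions at the origin of $\CC^n$ splits into finitely many constructible sets $U^r_0,U^r_1,\dots$, invariant under changes of coordinates, such that the topological type is constant over each $U^r_i$ with $i>0$, and $\codim U^r_0\to\infty$ as $r\to\infty$.
\end{theo}

A germ with a non-isolated singularity lies over $U^r_0$ for every $r$, so the theorem says nothing about it. J.~Fern\'andez de Bobadilla~\cite{Bo1} found a version which does, and applied it to morsifications in~\cite{Bo2}. He considers the germs of an arbitrary coherent ideal sheaf $\tI$, at a varying base point. His Main Theorem filters any analytic set of such germs by minimal discriminants, compatibly with the flows preserving $\tI$. His proof rebuilds Varchenko's algorithm inside the ideal and runs a parallel selection of optimal germs. It then obtains minimal discriminants from Zorn's Lemma, and their invariance from an exhaustion of the domain and an approximation of flows.

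The purpose of this paper is to give a simpler proof. It rests on three observations.
\begin{enumerate}
\item The germs whose $r$-jets lie in a given analytic set all have the form $F(z,\sigma(z))$, for one family $F(z,y)$ with finitely many parameters $y$. The graph of $\sigma$ is transversal to $\{z=0\}$, so for generic $\sigma(0)$ the topological type depends only on $\sigma(0)$.
\item Each discriminant is the hull of an explicit set under a closure operation, which is constructed by induction on the codimension.
\item The largest flow-invariant subset of an analytic set is analytic. Hence hulls of invariant sets are invariant.
\end{enumerate}

The idea of viewing the realizations of a jet as transversals to a stratum goes back to Thom~\cite{Th}, and was developed by Kuo and Lu, Kuo and Trotman, and Trotman and Wilson~\cite{KL},~\cite{KT},~\cite{TW}. We carry it into an ideal through a uniform Artin--Rees bound, proved with initial monomials in the manner of~\cite{BM}. The third observation uses iterated derivatives along analytic vector fields, as in~\cite{Na}. Beyond the foundations of analytic geometry, we quote only three general theorems on stratifications, stated in Section~\ref{slices}. No result of~\cite{Bo1} or~\cite{Va1} is used, nor the later theory of Zariski equisingularity~\cite{PP}.

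The statement in~\cite{Bo1}, of which we follow the arXiv version, needs two amendments. There, residual sets are closed, and the components of each term of the filtration form a locally finite family. Here, residual sets need not be closed, although their closures are again residual, and the components are locally finite in each codimension. The Appendix, which plays no part in the proof, shows that either of the stronger requirements makes the theorem false over $\RR$. Over $\CC$ we neither prove nor disprove them. Nothing else is changed, and whenever the discriminants of~\cite{Bo1} exist they are the ones constructed here (Remark~\ref{compare}).

Section~\ref{sets} describes the analytic subsets of the jet space and constructs the hull. Section~\ref{discr} states the proposition on generic germs and derives the discriminants from it. Section~\ref{result} contains the Main Theorem. The proposition is proved in Section~\ref{slices}.

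\section{The analytic subsets of $J^\infty(X,\tI)$}
\label{sets}

Let $\KK$ be $\RR$ or $\CC$. Over $\RR$, a closed \emph{analytic} subset of an open set of $\RR^N$ always means a $C$-analytic one, that is, the common zero set of a family of global analytic functions. Equivalently, it is the real part of a complex analytic set, which can be taken of the same dimension. Irreducibility is understood within this class~\cite{Ca},~\cite{BW}. Over both fields, a proper closed analytic subset of an irreducible set has smaller dimension.

Let $\tI$ be the ideal sheaf generated by analytic functions $f_1,\dots,f_m$ on a neighbourhood $W$ of the origin $O$ of $\KK^n$, and put
\[\mu_x(k):=\dim_\KK\tI_x/(\mm_x^{k+1}\cap\tI_x).\]
The \emph{$\tI$-strata} are the level sets of $x\mapsto\mu_x$. As in~\cite{Bo1}, we take $W$ so small that they are differences of closed analytic sets~\cite{BM}. Fix a stratum $X$. It is closed analytic in an open set $W_0\subset W$.

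Let $P_k$ be the space of polynomials of degree at most $k$ in $z=(z_1,\dots,z_n)$. We identify the $k$-jet of $f$ at $x$ with the point $(x,j^kf(x+z))$ of $W\times P_k$. The $k$-jets of the germs of $\tI$ at points of $X$ form the image $J^k$ of
\[\varphi^k:X\times P_k^m\to W_0\times P_k,\qquad \varphi^k(x,p):=\Big(x,\ j^k\sum_i p_i(z)f_i(x+z)\Big).\]
This map is linear in $p$ and has constant rank, so $J^k$ is a closed analytic set and a vector bundle over $X$. The truncations $J^s\to J^k$ are affine bundles, and inverse images under them preserve irreducibility and codimension. We give
\[J=J^\infty(X,\tI):=\coprod_{x\in X}\tI_x\]
the coarsest topology making the projections $\pi_k:J\to J^k$ continuous. These projections are open.

A \emph{$k$-determined closed analytic} subset of $J$ is a set $C=\pi_k^{-1}(C')$ with $C'$ closed analytic in $J^k$. It is \emph{irreducible} if $C'$ is, and $\codim C:=\dim J^k-\dim C'$. It is locally path-connected, because $C'$ is, paths in $C'$ lift through $\varphi^k$, and the fibres of $\pi_k$ are affine spaces. A \emph{closed analytic} subset of $J$ is a locally finite union of such sets, with varying $k$.

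Fix a \emph{locally closed analytic} set $T=T_1\setminus T_2$, where $T_1,T_2\subset J$ are closed analytic. Closures will be taken in $T$. An \emph{analytic subset of $T$} is a set $T\cap Z$ with $Z\subset T_1$ closed analytic in $J$. If it is non-empty and $Z$ is finitely determined and irreducible, we call it a \emph{variety}, of codimension $\codim Z$. We shall often use the following fact:
\begin{equation}
\label{irred}
\text{\em a variety covered by a locally finite family of analytic sets lies in one of them.}
\end{equation}
To see this, add $T_2$ to the family, so that it covers $Z$, and work near a smooth point of maximal dimension of $Z$. Only finitely many finitely determined sets occur there. One of them meets $Z$ in a set of full dimension, and so contains $Z$.

It follows that a variety determines $Z$, and that a variety properly contained in another has larger codimension. Also, an analytic subset of $T$ is the locally finite union of its maximal varieties, which are its irreducible components.

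\begin{definition}
The \emph{components} of a subset of $T$ are the maximal varieties contained in it. A set $R\subset T$ is \emph{residual} if, for every $c$, it lies in an analytic set whose components all have codimension at least $c$.

A closed set $Z\subset T$ is \emph{admissible} if, for every $c$, it has a \emph{$c$-envelope}: an analytic set containing $Z$ whose components of codimension less than $c$ lie in $Z$. Its \emph{analytic part} $Z^{(a)}$ is the closure of the union of its components. We call $Z$ \emph{weakly analytic} if it is admissible and $Z=Z^{(a)}$.
\end{definition}

Analytic sets are weakly analytic, and finite unions and closures of residual sets are residual. For an admissible set $Z$, the following are immediate from~(\ref{irred}).
\begin{enumerate}[(a)]
\item $Z$ and any $c$-envelope of it have the same components of codimension less than $c$. Hence these components form a locally finite family, the points of $Z$ lying on no component form a residual set, and $Z^{(a)}$ is weakly analytic.
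\item If $R$ is residual, then $Z\cup R$ has the same components as $Z$, and is admissible if it is closed.
\end{enumerate}

\begin{lema}
\label{hull}
Every set $B\subset T$ lies in a least admissible set $H(B)$, its \emph{hull}, and $H(B)=\overline{B}\cup H(B)^{(a)}$.
\end{lema}
\begin{proof}
Call a variety $C$ \emph{essential} if $B\cap C$ lies in no proper analytic subset of $C$. Let $H(B)$ be the closure of the union of $B$ and all the essential varieties. An essential variety lies in every analytic set containing $B$. By~(\ref{irred}), applied to envelopes, it lies in every admissible set containing $B$. The same is therefore true of $H(B)$.

To see that $H(B)$ is admissible, it suffices to find analytic sets $Z_c\supset B$ whose components of codimension less than $c$ are essential. Take $Z_0=T$. To obtain $Z_{c+1}$, replace each inessential component $C$ of $Z_c$ by a proper analytic subset of $C$ containing $B\cap C$.
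\end{proof}

\section{The discriminants}
\label{discr}

Two function germs have the same \emph{topological type} if they differ by germs of homeomorphisms of source and target. A germ $f\in\tI_x$ is \emph{$k$-determined} if all germs of $\tI_x$ with the same $k$-jet have the type of $f$, and \emph{finite-determined} if this holds for some $k$.

\begin{prop}
\label{generic}
Let $C\subset J$ be an irreducible $r$-determined closed analytic set. There are $s>r$ and an $s$-determined closed analytic set $D\subsetneq C$ such that the germs of $C\setminus D$ are $s$-determined and their type is locally constant on $C\setminus D$. The difference $s-r$ can be chosen to depend only on $\tI$ and $X$.
\end{prop}

We postpone the proof to Section~\ref{slices}. For a variety $C\subset T$ we write $D_C$ for the trace on $T$ of the corresponding set $D$. By~(\ref{irred}), $D_C\neq C$.

\begin{definition}
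Let $A\subset T$ be weakly analytic. Its \emph{topological discriminant} $\Gamma(A)$ is the least admissible set $Z\subset A$ such that the type is constant on each path component of $A\setminus Z$. For the \emph{finite-determinacy discriminant} $\Delta(A)$ we ask in addition that the germs of $A\setminus Z$ be finite-determined. The \emph{$k$-determinacy discriminant} $\Delta_k(A)$ is defined like $\Delta(A)$, with ``$k$-determined'' in place of ``finite-determined'', and with the union $A_{\leq k}$ of the $k$-determined components in place of $A$.
\end{definition}

The set $A_{\leq k}$ is analytic by~(a). Let $B(A)$ be the closed set of those $f\in A$ such that every neighbourhood of $f$ in $A$ contains a path along which the type is not constant. Let $N(A)$ and $N_k(A)$ be the sets of germs of $A$ which are not finite-determined and not $k$-determined, respectively.

\begin{prop}
\label{minimal}
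The discriminants exist, and
\begin{gather*}
\Gamma(A)=H(B(A)),\qquad \Delta(A)=\Gamma(A)\cup\overline{N(A)},\\
\Delta_k(A)=H\big(B(A_{\leq k})\cup N_k(A_{\leq k})\big).
\end{gather*}
The sets $\Gamma(A)$ and $\Delta(A)$ have the same components, and contain no component of $A$. If $A$ is analytic, they are equal.
\end{prop}
\begin{proof}
For a closed set $Z$, the type is constant on the path components of $A\setminus Z$ exactly when $Z\supset B(A)$. With Lemma~\ref{hull}, this gives the formulas for $\Gamma$ and $\Delta_k$.

Suppose that $f\notin B(A)$ lies on a component of $A$. For large $k$ the affine space $\pi_k^{-1}(\pi_kf)$ is contained in $A\setminus B(A)$, so $f$ is $k$-determined. Hence $N(A)\setminus B(A)$ is residual by~(a), and is empty if $A$ is analytic. By~(b), the set $\Gamma(A)\cup\overline{N(A)}$ is admissible and has the same components as $\Gamma(A)$. It is therefore $\Delta(A)$.

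Finally, let $C$ be a component of $A$ and $c>\codim C$. Let $Z$ be the union of $D_C$ and the components other than $C$ of a $c$-envelope of $A$. The type is locally constant on $A\setminus Z\subset C\setminus D_C$, so $\Gamma(A)\subset Z$. But $C\not\subset Z$ by~(\ref{irred}).
\end{proof}

Over $\CC$ the hull adds nothing, so the discriminants are of a local nature.

\begin{lema}
\label{complex}
If $\KK=\CC$, then $\Gamma(A)=B(A)$.
\end{lema}
\begin{proof}
In an irreducible complex analytic set, the complement of a proper analytic subset is connected and dense. So for every variety $C\subset A$, the germs of the dense subset $C\setminus D_C$ have a single type $\tau(C)$. By local path-connectedness, every germ of $C\setminus B(A)$ also has type $\tau(C)$.

As $B(A)$ is closed, it suffices to show that it contains each component $C$ of $\Gamma(A)$. Suppose that it does not. A germ of $C\setminus B(A)$ then shows that $\tau(C')=\tau(C)$ for every component $C'\supset C$ of $A$. Take $c$-envelopes of $A$ and $\Gamma(A)$ with $c>\codim C$. Let $Z$ be the union of $D_C$ and those components of the two envelopes which do not contain $C$. A germ of $A\setminus Z$ lies either in $C\setminus D_C$, or in $C'\setminus\Gamma(A)$ for some $C'$ as above. In both cases its type is $\tau(C)$. Hence $C\subset\Gamma(A)\subset Z$, contrary to~(\ref{irred}).
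\end{proof}

\begin{remark}
\label{compare}
In~\cite{Bo1} a discriminant is a minimal set of the form $Z=Z'\cup R$, with $Z'$ analytic and $R$ closed and residual, containing the relevant set $B$. \emph{If such a set exists, it equals $H(B)$.} Indeed, $H(B)\subset Z$ by~(b). By minimality, $Z$ lies in every envelope of $H(B)$, so $Z'\subset H(B)$. Thus $H(B)=Z'\cup(R\cap H(B))$ has the required form, and equals $Z$. In this case $H(B)^{(a)}=Z'$ is analytic.

The existence proof in~\cite{Bo1} relies on the claim that a decreasing intersection of analytic sets has the form $Z'\cup R$. This fails over both fields. In $\KK\{z\}$, the sets $\mm^k\cup\bigcup_{0<j<k}(z^j+\mm^{j+1})$ decrease to a weakly analytic set whose components accumulate at $0$. Example~\ref{ex2} shows that the components of a discriminant can accumulate too.
\end{remark}

\section{The main result}
\label{result}

Let $\Theta_{\tI,e}$ be the sheaf of analytic vector fields $\theta$ with $\theta(\tI)\subset\tI$. The local flow $\phi_t$ of such a field preserves $\tI$, and hence $X$. It acts on $J$ by the local homeomorphisms $\phi_{t*}f:=f\circ\phi_t^{-1}$, which preserve types and $k$-determinacy. A set $B\subset J$ is \emph{flow-invariant} if $\phi_{t*}(B\cap\tI_x)=B\cap\tI_{\phi_t(x)}$ for every section of $\Theta_{\tI,e}$ over an open subset of $W$, whenever $\phi_t(x)$ is defined.

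\begin{main}
Suppose that $W$ is so small that $\Theta_{\tI,e}$ is generated by global sections. Let $X$ be an $\tI$-stratum and $T$ a locally closed analytic subset of $J^\infty(X,\tI)$. There are a unique filtration
\[T=A_0\supset A_1\supset\dots\supset A_i\supset\dots\]
by closed, weakly analytic subsets, and unique residual subsets $\Gamma^{(r)}$, $\Delta^{(r)}$ of $T$, such that:
\begin{enumerate}
\item $\bigcap_iA_i\subset\Gamma^{(r)}\subset\Delta^{(r)}$.
\item $A_{i+1}\cup(\Gamma^{(r)}\cap A_i)=\Gamma(A_i)$ and $A_{i+1}\cup(\Delta^{(r)}\cap A_i)=\Delta(A_i)$ for all $i$.
\item Every component of $A_i$ has codimension at least $i$.
\item If $T$ is flow-invariant, so are all the $A_i$ and $\Delta_k(A_i)$, and also $\Gamma^{(r)}$ and $\Delta^{(r)}$. The last two then lie in a closed residual set which is an intersection of flow-invariant analytic subsets of $T$.
\end{enumerate}
In particular, every germ of $T\setminus\Delta^{(r)}$ is finite-determined. If $\KK=\CC$ and $W'\subset W$ is open, the filtration and the residual sets of $T_{|W'}$ are the restrictions of those of $T$.
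\end{main}

Property~(4) will come from the next lemma, in which $W$ is as in the theorem.

\begin{lema}
\label{flow}
Every closed analytic set $Z\subset J$ has a largest flow-invariant subset $Z^\circ$. It is closed analytic, and its components are flow-invariant. If $T$ and $B\subset T$ are flow-invariant, so are $H(B)$, $H(B)^{(a)}$ and their components.
\end{lema}
\begin{proof}
Let $Z^\circ$ be the set of $f\in Z$ such that, for any global sections $\theta_1,\dots,\theta_l$ of $\Theta_{\tI,e}$, with flows $\phi^1,\dots,\phi^l$, we have $\phi^1_{t_1*}\cdots\phi^l_{t_l*}f\in Z$ for all small $t\in\RR^l$. It contains every flow-invariant subset of $Z$.

Suppose first that $Z$ is $k$-determined. The flow of a field $\theta$ induces a flow on $k$-jets. Its generator $\theta^{(k)}$ is an analytic vector field, whose values over $x$ depend only on the $k$-jet of $\theta$ at $x$, and do so linearly. By Taylor expansion in $t$, the set $Z^\circ$ is defined by the equations
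\[\theta_l^{(k)}\cdots\theta_1^{(k)}h=0\qquad(l\geq0),\]
where the $\theta_j$ are global and $h$ runs over equations of $\pi_kZ$ (global ones over $\RR$, local ones over $\CC$). So $Z^\circ$ is closed analytic.

Now let $\theta=\sum g_j\theta_j$ be a local section, with the $\theta_j$ global. Write the Taylor polynomial of order $k$ of $g_j$ at $x$ as $\sum_\alpha c_{j\alpha}(x)w^\alpha$, where $w$ denotes the coordinates of $\KK^n$. Then
\[\theta^{(k)}=\sum_{j,\alpha}c_{j\alpha}\,(w^\alpha\theta_j)^{(k)}.\]
The fields $w^\alpha\theta_j$ are global, so $\theta^{(k)}$ preserves the ideal generated by the equations above. These equations therefore vanish to infinite order along any integral curve, at a point where it meets $\pi_kZ^\circ$. By analyticity the curve stays in $\pi_kZ^\circ$. Thus $Z^\circ$ is flow-invariant.

For general $Z$ we claim that $Z^\circ=\bigcup C^\circ$, the union being over the components of $Z$. Let $C_1,\dots,C_e$ be the components through $f\in Z$, and suppose that $f$ lies in no $C_j^\circ$. Concatenate sequences of fields which witness this. For the resulting sequence, the $t$ which carry $f$ into $C_j$ form a proper analytic germ. Finitely many such germs do not cover a neighbourhood of $0$, so $f\notin Z^\circ$. This proves the claim, and shows that $Z^\circ$ is closed analytic and flow-invariant. Applied to $Z^\circ=(Z^\circ)^\circ$, the claim and~(\ref{irred}) give $C=C^\circ$ for each component $C$ of $Z^\circ$.

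For the last assertion, let $T\cap Z$ be a $c$-envelope of $H(B)$. The analytic set $T\cap Z^\circ$ contains $B$, and hence $H(B)$. A component of $H(B)$ of codimension less than $c$ is a component of $T\cap Z$, hence of $T\cap Z^\circ$, and so is flow-invariant. Unions and closures preserve flow-invariance, so Lemma~\ref{hull} finishes the proof.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By~(b), Property~(2) forces $A_{i+1}=\Gamma(A_i)^{(a)}$, which equals $\Delta(A_i)^{(a)}$ by Proposition~\ref{minimal}. Properties~(1) and~(2) then force
\[\Gamma^{(r)}=\bigcap_iA_i\ \cup\ \bigcup_i\big(\Gamma(A_i)\setminus A_{i+1}\big),\qquad
\Delta^{(r)}=\bigcap_iA_i\ \cup\ \bigcup_i\big(\Delta(A_i)\setminus A_{i+1}\big).\]
This proves uniqueness. Take these formulas as definitions. Then~(1) and~(2) hold.

By Proposition~\ref{minimal}, each component of $A_{i+1}$ is properly contained in a component of $A_i$, which gives~(3). For every $c$, the set $\Delta^{(r)}$ lies in the union of $A_c$ and the residual sets $\Delta(A_i)\setminus A_{i+1}$ with $i<c$. By~(3) and~(a), a $c$-envelope of $A_c$ has no component of codimension less than $c$. So $\Delta^{(r)}$ and $\Gamma^{(r)}$ are residual. A germ outside $\Delta^{(r)}$ lies in some $A_i\setminus\Delta(A_i)$, and so is finite-determined.

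Suppose that $T$ is flow-invariant. If $A$ is flow-invariant, so are $B(A)$, $N(A)$ and $N_k(A)$. So is $A_{\leq k}$, by Lemma~\ref{flow} applied to $A=H(A)$. By the same lemma and Proposition~\ref{minimal}, the discriminants of $A$ and their analytic parts are flow-invariant. By induction, all the sets in~(4) are flow-invariant. For each $c$, choose a closed analytic set $Z_c\supset\Delta^{(r)}$ whose components have codimension at least $c$. Then $\bigcap_c(T\cap Z_c^\circ)$ is the required residual set.

Finally, let $\KK=\CC$. We have $\Gamma(A)=B(A)$ and $\Delta(A)=B(A)\cup\overline{N(A)}$, and these expressions commute with restriction to $W'$. Restriction preserves weakly analytic sets and residual sets, so by~(b) it also commutes with taking analytic parts. Hence it commutes with the whole construction.
\end{proof}

\begin{remark}
If minimality is given up, the filtration can be taken analytic, with a closed residual intersection. Let $S_0=T$, and let $S_{i+1}$ be the union of the sets $D_C$ and $C\cap C'$, where $C\neq C'$ run over the components of $S_i$. Then $B(S_i)\subset S_{i+1}$, and the components of $S_i$ have codimension at least $i$. If $T$ is flow-invariant, we may replace $S_{i+1}$ at each step by its largest flow-invariant subset.
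\end{remark}

\section{The method of transversal slices}
\label{slices}

Let $F$ be an analytic function on a manifold. Call a Whitney stratification of $F^{-1}(0)$ \emph{good} if it satisfies Thom's condition: whenever $w_j\to w$ with $F(w_j)\neq0=F(w)$, every limit of the hyperplanes $\ker dF(w_j)$ contains the tangent space at $w$ to the stratum of $w$. We use the following classical results.

\begin{enumerate}[(S1)]
\item A complex analytic set has a Whitney stratification, whose strata have analytic closures and frontiers, in which a given closed analytic subset is a union of strata~\cite[\S19]{Wh}. The construction involves no choices if at each step one removes the least analytic set containing the points where a requirement fails.
\item If $F$ is holomorphic, every such stratification of $F^{-1}(0)$ is good~\cite{Pa},~\cite{BMM}.
\item Let $G(z,t)$ be analytic near $(0,t_0)\in\KK^n\times\KK$. If $G^{-1}(0)$ has a good stratification with $\{z=0\}$ as a stratum, then the type of $G(\cdot,t)$ at $0$ is constant for $t$ near $t_0$.
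\end{enumerate}
The last statement is Thom's second isotopy lemma~\cite[\S11]{Ma},~\cite[Ch.~II]{GWPL}. One applies it to the proper map $(G,t)$ on $\{|z|\leq\epsilon,\ |G|<\eta,\ |t-t_0|<\eta\}$, for $\eta\ll\epsilon\ll1$, after cutting the strata by the transversal hypersurface $|z|=\epsilon$.

\begin{lema}
\label{slice}
Let $Y\neq\emptyset$ be closed analytic in an open set $U\subset\KK^N$. Let $F(z,y)$ be analytic near $\{0\}\times U\subset\KK^n\times U$, with $F(0,y)=0$. There is a closed analytic set $Y'\subsetneq Y$ such that, for analytic germs $\sigma:(\KK^n,0)\to Y\setminus Y'$, the type of $F(z,\sigma(z))$ depends only on the connected component of $Y\setminus Y'$ containing $\sigma(0)$.
\end{lema}
\begin{proof}
Let $\KK=\CC$. Stratify the zero set of $F$ on $\CC^n\times Y$ by~(S1), so that $\{0\}\times Y$ is a union of strata. Let $Y'$ consist of the singular locus of $Y$ and the strata in $\{0\}\times Y$ of dimension less than $\dim Y$. Near a point of $Y\setminus Y'$, the set $Y$ is a manifold, $\{0\}\times Y$ is a stratum, and the stratification is good by~(S2).

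If $\KK=\RR$, do the same with conjugation-invariant complexifications of $Y$ and $F$. The stratification involves no choices, so it is conjugation-invariant. The real points of an invariant complex manifold form a real manifold whose tangent spaces complexify to the given ones. Hence the conditions of Whitney and Thom pass to the real points. We reach the same situation as before, with $Y'$ a $C$-analytic set of dimension less than $\dim Y$.

It now suffices to compare two germs $\sigma_0,\sigma_1$ with values in one coordinate ball of $Y\setminus Y'$. Near $\{0\}\times[0,1]\subset\KK^n\times\KK$ put
\[\Phi(z,t):=\big(z,\ (1-t)\sigma_0(z)+t\sigma_1(z)\big),\qquad G:=F\circ\Phi.\]
The map $\Phi$ is transversal to $\{0\}\times Y$. By Whitney's condition~(a), it is transversal to all the strata when $z$ is small. Their inverse images thus form a Whitney stratification of $G^{-1}(0)$, with $\{z=0\}$ as a stratum.

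This stratification is good. Indeed, let $w_j\to w$ with $G(w_j)\neq0=G(w)$. Passing to a subsequence, assume that $\ker dF(\Phi(w_j))$ tends to a hyperplane $L$. It contains the tangent space to the stratum of $\Phi(w)$, so $d\Phi(w)$ is transversal to $L$. Hence $\ker dG(w_j)$ tends to $d\Phi(w)^{-1}(L)$, which contains the tangent space to the stratum of $w$. By~(S3), $G(\cdot,0)$ and $G(\cdot,1)$ have the same type.
\end{proof}

\begin{lema}
\label{AR}
There is an integer $d\geq0$ such that $\mm_x^{k+d}\cap\tI_x\subset\mm_x^k\tI_x$ for all $k$ and all $x\in X$.
\end{lema}
\begin{proof}
Order the monomials in $z$ by degree and then lexicographically, and let $\ini(f)$ be the least monomial occurring in $f(x+z)$. The monomials $\ini(f)$, for $0\neq f\in\tI_x$, span an ideal $E_x$ containing exactly $\mu_x(k)$ monomials of degree at most $k$.

It is classical that only finitely many monomial ideals have given counts in all degrees (compare~\cite{Mc}). Indeed, a sequence of distinct ones would have a subsequence which stabilizes in each degree. The limit is an ideal with the same counts. Being finitely generated, it is contained in almost all the terms, and so equals them, which is absurd. Thus we can choose $d$ so that every $E_x$, $x\in X$, is generated in degrees at most $d$.

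If $0\neq f\in\mm_x^{k+d}\cap\tI_x$, then $\ini(f)=z^\alpha\ini(h)$ with $h\in\tI_x$ and $|\alpha|\geq k$. Subtracting a scalar multiple of $z^\alpha h$ raises the initial monomial. By iteration, $f\in\mm_x^k\tI_x+\mm_x^l$ for every $l$. Krull's theorem gives $f\in\mm_x^k\tI_x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{generic}]
Put $s:=r+1+d$ and $Y:=(\varphi^s)^{-1}(\pi_sC)\subset W_0\times P_s^m$. For $y=(x,p)$ put
\[F(z,y):=\sum_ip_i(z)f_i(x+z)-\sum_ip_i(0)f_i(x),\]
and let $Y'\subsetneq Y$ be given by Lemma~\ref{slice}.

Let $y=(x,p)\in Y\setminus Y'$, and let $f\in J$ be any germ with $\pi_sf=\varphi^s(y)$. By Lemma~\ref{AR}, $f$ differs from $\sum p_if_i$ by an element of $\mm_x^{r+2}\tI_x$. Hence
\[f(x+z)=\sum_i\Big(p_i(z)+\sum_{|\alpha|=r+1}a_{i\alpha}(z)z^\alpha\Big)f_i(x+z),\qquad a_{i\alpha}(0)=0.\]
Let $\sigma(z)$ be the point obtained from $y$ by adding the number $a_{i\alpha}(z)$ to the coefficient of index $\alpha$ of $p_i$, for all $i$ and $\alpha$. Since $C$ is $r$-determined, $\sigma(z)$ lies in $Y$. Moreover
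\[\sigma(0)=y,\qquad f(x+z)-f(x)=F(z,\sigma(z)).\]
So the type of $f$ depends only on the component of $Y\setminus Y'$ containing $y$. As $\varphi^s:Y\to\pi_sC$ is open, the set
\[D:=\{f\in J:\ (\varphi^s)^{-1}(\pi_sf)\subset Y'\}\subsetneq C\]
has the required properties, provided that $\pi_sD$ is closed analytic.

Over $\CC$ this is clear in a local trivialization of the affine bundle $\varphi^s$. Over $\RR$ we need global equations. Let $M_x$ be the matrix of $\varphi^s$ over $x\in X$, of constant rank $\rho$. Its Moore--Penrose inverse $M_x^+$ is a polynomial in the entries of $M_x$ divided by the sum of the squares of the $\rho\times\rho$ minors. Adding to this denominator the square of an equation of $X$ extends $M_x^+$ analytically to $W_0$. Now $\pi_sD$ is the set of $(x,q)\in J^s$ such that $(x,\,p+M_x^+(q-M_xp))\in Y'$ for all $p\in P_s^m$, and these are global analytic conditions.
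\end{proof}

\appendix
\section{Two real examples}

Here $\KK=\RR$, and $T$ lies in the stalk $I=\tI_O$. We use two general facts.

\smallskip
(A1) Let $E_1\supset E_2\supset\cdots$ be finitely determined algebraic subsets of $I$ whose intersection contains no fibre of any $\pi_k$. Then $\codim E_e\to\infty$, since otherwise their finitely many components of least codimension would stabilize (compare~\cite{To}).

\smallskip
(A2) Let $f(y,u)$ be an analytic germ such that $f$ and $\nabla_yf$ vanish at $O$, the Hessian in $y$ is positive definite, and $f(0,u)\leq0$. By the Morse lemma with parameters, $f$ is equivalent to $|y|^2-h(u)$, where $h=-\min_yf$ is comparable to $|\nabla_yf(0,u)|^2-f(0,u)\geq0$. Put $Z_f:=h^{-1}(0)$.

By~\cite{Sh}, $h$ is linear on the simplices of a subanalytic triangulation. Subanalytically homeomorphic polyhedra are PL homeomorphic~\cite{SY}, so the link of $Z_f$ is a polyhedron in a PL sphere. \emph{The PL type of this pair determines the type of $f$.} Indeed, subdivide a PL homeomorphism between two such pairs and take its cone. The two functions $h$ become linear on the same simplicial cones and vanish on the same edges, so they differ by a rescaling of the edges.

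\begin{example}[$\Gamma^{(r)}$ need not be closed]
\label{ex1}
Let $I=(y_1,y_2)\subset\RR\{y_1,y_2,u_1,u_2\}$ and
\[f_{\lambda,\kappa}:=|y|^2+y_1(|u|^2-\lambda u_2+\kappa).\]
Let $T$ consist of the germs of $I$ whose $3$-jet is some $f_{\lambda,\kappa}$ with $\lambda\kappa=0$. Let $C\subset T$ be given by $\lambda=\kappa=0$, and $R\subset T$ by $\kappa=0$ and $Z_f\neq\{0\}$. Then $R\cap C=\emptyset$. Also $R$ is residual, by~(A1) applied to the colength of the ideal $(\nabla_yf(0,u))$.

The germs with $\kappa\neq0$ are submersions. By~(A2), the other germs outside $R$ have the type of $|y|^2-|u|^2$, whose zero set fails to be a manifold exactly at $O$. Hence $C\subset B(T)\subset C\cup\overline{R}$, and so
\[A_1=C,\qquad\Gamma(A_1)=\emptyset,\qquad\Gamma^{(r)}=B(T)\setminus C.\]
For $\lambda\neq0$, the zero set of $f_{\lambda,0}$ fails to be a manifold along a curve, whereas $f_{\lambda,0}+ty_2u_1^3\notin R$ for $t\neq0$. Thus $f_{\lambda,0}\in\Gamma^{(r)}$, but the limit $f_{0,0}$ lies in $C$.
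\end{example}

\begin{example}[The components of $\Gamma(T)$ can accumulate]
\label{ex2}
We combine Looijenga's antipodal symmetrization~\cite{Lo}, the doubling of contractible manifolds as in~\cite{Mz}, and twists of elliptic curves as in~\cite{De}.

\smallskip
\emph{Step 1: a cobordism.} Embed an acyclic, non-simply connected $2$-complex in the lower hemisphere of $S^5$. Join a regular neighbourhood of it to the upper hemisphere by a tube, and remove the antipodal image of the neighbourhood and the tube. The resulting region $K$ is not simply connected, and $-K$ is the closure of its complement. It is acyclic, because its boundary is a homology sphere. By $C^1$-approximation of an odd function, we may assume that $K=S^5\cap\{\chi\geq0\}$, where $\chi$ is a form of odd degree $2k-1\geq3$ on $\RR^6$ and $0$ is a regular value of $\chi_{|S^5}$.

Put $\psi(v):=\chi(v)-|v|^{2k}$. For small $\delta$, the origin is the only critical point of $\psi$ in the compact set $M:=\psi^{-1}[-\delta,\delta]$. By the \L ojasiewicz inequality, we may assume that $|\nabla\psi|\geq|\psi|^{1-1/\nu}$ on $M$, for some odd $\nu$. Looking along rays, we see that $M_-:=\psi^{-1}(-\delta)$ is a $5$-sphere. Likewise $M_+:=\psi^{-1}(\delta)$ is the double of $K$, and so is not simply connected.

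The manifold $\{\psi\leq\delta\}\cup\{\infty\}\subset S^6$ deformation retracts onto $\{\psi\leq0\}\cup\{\infty\}$. The latter is a ball with the acyclic set $-K$ collapsed to a point, so it is contractible. Hence the double of $M$ along $M_+$ is a homotopy $6$-sphere minus two balls. By the $h$-cobordism theorem it is $S^5\times[0,1]$.

\smallskip
\emph{Step 2: the germs.} Let $u=(x,w,b)\in\RR^2\times\RR^6\times\RR^7$ and $y\in\RR^7$. Put
\begin{align*}
g_\lambda(x)&:=(x_1^2+x_2^2)(x_1^2+\lambda x_2^2),\\
q(x,b)&:=|x|^2(b_1^2+b_2^2)^8-\big(g_{1/2}(b_1,b_2)-b_3^2b_4\big)^4,\\
G(u)&:=\big(|x|^2\chi(w)-|w|^{2k}-|x|^{4k}q(x,b)^\nu\big)^2,
\end{align*}
and $I:=(y_1,\dots,y_7,G)$. For polynomials $\alpha_1,\dots,\alpha_4$ in $x$, write
\[f[\alpha_1,\dots,\alpha_4]:=|y|^2+y\cdot b-\sum_{i\leq4}y_i\alpha_i(x)-G.\]
Let $T$ be the affine space of germs of $I$ which agree up to order $\deg G$ with some $f^\lambda:=f[0,0,0,g_\lambda]$, $\lambda\in\RR$.

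For $f\in T$, the germ $f(0,u)$ is $-G$ times a positive unit, and the equation $\nabla_yf(0,u)=0$ defines a graph $b=a(x,w)$. Put $Q(x,v):=q(x,a(x,|x|^2v))$ and $Q_0(x):=Q(x,0)$. On $Z_f$ the function $|x|$ vanishes only at the origin. Substituting $w=|x|^2v$, we see that the link of $Z_f$ is subanalytically homeomorphic to
\[L:=\{(x,v)\in\RR^2\times M:\ |x|=\epsilon,\ \psi(v)=Q(x,v)^\nu\}.\]

Let $E_e\subset T$ be the algebraic set where the Milnor number of $Q_0$ exceeds $e$. By changing $f$ in high order we can add to $a$ generic forms in $x$ of high degree. As $q$ is reduced, this makes the Milnor number finite, by Bertini's theorem. So $\codim E_e\to\infty$ by~(A1).

\smallskip
\emph{Step 3: there are two types outside $\bigcap E_e$.} Let $f\notin\bigcap E_e$. The zeros of $Q_0$ on the circle $|x|=\epsilon$ are simple. Put $\Psi:=\psi(v)-Q(x,tv)^\nu$ for $t\in[0,1]$. Since $\nabla_vQ=O(\epsilon^2)$, the choice of $\nu$ gives
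\[|\nabla_v\Psi|\geq\tfrac12|\nabla\psi|,\qquad|\partial_t\Psi|\leq|v|\,|\nabla_v\Psi|\qquad\text{on }\{\Psi=0\}.\]
Hence Kuo's vector field~\cite{Ku}
\[\partial_t-\frac{\partial_t\Psi}{|\nabla_v\Psi|^2}\nabla_v\Psi,\]
extended by $\partial_t$ where $v=0$, integrates to a homeomorphism from $\{\psi(v)=Q_0(x)^\nu\}$ to $L$. The set $L$ is smooth where $v\neq0$. Near its other points, $(Q,v)$ are coordinates and $L$ is the graph $Q=\psi(v)^{1/\nu}$. So $L$ is a PL $6$-manifold by~\cite{SY}.

Call $f$ \emph{exceptional} if $Q_0>0$ off the origin, and \emph{ordinary} otherwise. In the exceptional case $L\cong S^1\times M_+$. In the ordinary case, Step~1 shows that $L$ is a cyclic union of copies of $S^5\times[0,1]$. It is orientable, since it embeds in $S^1\times\RR^6\subset\RR^7$. It is therefore homeomorphic to $S^1\times S^5$, and PL homeomorphic to it because $H^3(L;\ZZ/2)=0$~\cite{KS}. By general position, any two PL embeddings of $S^1\times S^5$ in $S^{14}$ are ambient isotopic~\cite[Ch.~5]{RS}. By~(A2), all ordinary germs have the same type.

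No exceptional germ has this type. Along the dense subset $w\neq0$ of $Z_f$, the function $f$ is Morse--Bott of signature $(7,8)$. So $Z_f$ is the locus where $f^{-1}(0)$ is not a manifold, and the type of $f$ determines $\pi_1(L)$.

\smallskip
\emph{Step 4: the exceptional germs.} Let $f\notin E_e$ be exceptional, and let $(\alpha_1,\alpha_2)$ be the leading form of $(a_1,a_2)(x,0)$, of degree $l$. The inequality $Q_0>0$ forces $l\leq e$ and
\begin{equation}
\label{isog}
g_{1/2}(\alpha_1,\alpha_2)=\alpha_3^2\,g_\lambda
\end{equation}
for some form $\alpha_3$. For $\lambda\neq0,1$, this defines a non-constant map of degree at most $e$ from the elliptic curve $\eta^2=g_\lambda$ to the curve $\eta^2=g_{1/2}$. So $\lambda$ lies in a finite set $\Lambda_e$. Thus $\Gamma(T)\subset E_e\cup\{\lambda\in\Lambda_e\}$ for every $e$, and \emph{$\lambda$ is constant on each component of $\Gamma(T)$}.

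On the other hand, we have Landen's identity
\[g_{4\kappa/(1+\kappa)^2}\big(x_1^2-\kappa x_2^2,\ (1+\kappa)x_1x_2\big)=(x_1^2+\kappa x_2^2)^2g_{\kappa^2}(x)\qquad(0<\kappa<1).\]
Iterating it solves~(\ref{isog}) for a sequence $\lambda_j$ strictly decreasing to $0$, with $\alpha_1,\alpha_2$ of degree $2^j$ and without common real zeros off the origin. The germs $f^{(j)}:=f[\alpha_1,\alpha_2,\alpha_3,g_{\lambda_j}]$ lie in $T$ for large $j$, and converge to $f^0$.

Let $C_j$ be the variety of germs having the same jet as $f^{(j)}$, to an order so high that $Q_0$ has the definite leading form $|x|^2(\alpha_1^2+\alpha_2^2)^8$. Every $f\in C_j\setminus E_e$ is exceptional, while $f+f^\lambda-f^{\lambda_j}$ is ordinary for $\lambda\neq\lambda_j$ close to $\lambda_j$. As $e$ varies such germs $f$ are dense in $C_j$, so $C_j\subset B(T)$.

Hence $\Gamma(T)$ has distinct components through the germs $f^{(j)}$, and they accumulate at $f^0$. By Remark~\ref{compare}, $T$ has no minimal discriminant whose components form a locally finite family.
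\end{example}

\end{document}
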